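\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Ba}{\mathbb B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The optimal space for Wente's $L^\infty$ estimate, the full
Besov-Morrey range, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller extended Wente's $L^\infty$ estimate to $\R^n$ for functions with
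gradient in the Besov-Morrey space $B^0_{\M^n_2,2}$. We show that a Kato type
condition on half a derivative is enough. The resulting space is the largest one
with this property among the translation and dilation invariant spaces that are
solid with respect to the Littlewood-Paley decomposition. We deduce a necessary
and sufficient condition for every pair of critical Besov-Morrey spaces.

As an application we determine exactly those spaces in this class in which
small antisymmetric potentials $\Omega$ admit Rivi\`ere's conservation law for
$-\Delta u=\Omega\cdot\nabla u$, with a gauge that is bounded and has bounded
inverse.
\end{abstract}

\section{Introduction}

This section contains the results and compares them with earlier work.
Throughout, $n\ge2$. Given two coordinate directions $\mu\ne\nu$, we write
$\nabla^\perp b=\partial_\nu b\,e_\mu-\partial_\mu b\,e_\nu$.

Rivi\`ere \cite{Ri} proved that in the plane the $W^{1,2}$ solutions of
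\begin{equation}\label{sys}
-\Delta u=\Omega\cdot\nabla u,\qquad \Omega_1,\dots,\Omega_n\in so(m),
\end{equation}
are continuous when $\Omega\in L^2$. Two ingredients of his proof concern us.
\begin{itemize}
\item \textbf{The conservation law.} System (\ref{sys}) takes divergence form
once one has a matrix field $A$ with
\begin{equation}\label{eqA}
\dv(\nabla A-A\Omega)=0,\qquad A,\,A^{-1}\in L^\infty .
\end{equation}
\item \textbf{The linear problem.} The bound on $A$ comes from Wente's estimate
$\|u\|_\infty\le C\|\nabla a\|_2\|\nabla b\|_2$, see \cite{We,BC,CLMS}, for
\begin{equation}\label{wente}
-\Delta u=\nabla a\cdot\nabla^\perp b
=\partial_\mu a\,\partial_\nu b-\partial_\nu a\,\partial_\mu b .
\end{equation}
\end{itemize}
For Schwartz functions $a,b$, let $W(a,b)$ be the solution of (\ref{wente}) that
vanishes at infinity. We say that \emph{Wente's estimate holds on $X\times Y$} if
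\[
\|W(a,b)\|_\infty\le C\|a\|_X\|b\|_Y
\]
for all $\mu\neq\nu$ and all $a,b\in\Sc_0$. Here $\Sc_0$ consists of the real
Schwartz functions whose Fourier transform has compact support in
$\R^n\setminus\{0\}$.

For $n\ge3$ the natural substitute for $L^2$ is the Morrey space $\M^n_2$, but
the estimate fails for gradients in this space \cite{RS,Ke}. Keller recovered it
in a Besov-Morrey space of the kind introduced in \cite{KY}.

\begin{theorem}[Keller \cite{Ke}]\label{keller}
If $a,b,\nabla a,\nabla b\in B^0_{\M^n_2,2}$, then (\ref{wente}) has a bounded
continuous solution. If $n\ge 3$ and the gradients have compact support, then
$\nabla u\in B^0_{\M^n_2,1}$ and $\nabla^2u\in B^{-1}_{\M^n_2,1}$.
\end{theorem}

She used this to solve (\ref{eqA}) for small $\Omega\in B^0_{\M^n_2,2}$. The
later results that we know of are in Lorentz spaces. Guo and Xiang \cite{GX}
solve (\ref{eqA}) for small $\Omega\in L^{n,2}$. Bayer \cite{Ba} treats
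$L^{n,r}$, $r\le2$, using the estimate for
$(\nabla a,\nabla b)\in L^{n,r}\times L^{n,r'}$, and shows that her continuity
theorem for (\ref{sys}) fails for $r>2$.

These versions of Wente's estimate all require a full derivative of $a$ and $b$.
The Jacobian, however, makes sense as a distribution with half a derivative; see
\cite{SY,BN}. We show that the optimal condition for boundedness lies at this
level. Let $a_j$, $j\in\mathbb Z$, be the Littlewood-Paley blocks of $a$, and put
\[
Ga(x)=\Big(\int_{\R^n}\frac{\sum_j2^j|a_j(y)|^2}{|x-y|^{n-1}}\,dy\Big)^{1/2},
\qquad \|a\|_\K=\sup_xGa(x).
\]
By weighted Littlewood-Paley theory \cite{Ku}, for $a\in\Sc_0$ the numerator may
be replaced by $|(-\Delta)^{1/4}a|^2$. We shall not need this.

Call a Banach space \emph{admissible} if its norm is invariant under translations
and dyadic dilations and is solid, that is, monotone with respect to the local
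size of the blocks (definition \ref{adm}). Our main result is the following.

\begin{theorem}\label{main}
\begin{itemize}
\item[i)] For $a,b\in\K$, equation (\ref{wente}) has a solution $u=W(a,b)$ with
\[
|u(x)|\le C\,Ga(x)\,Gb(x),\qquad
\|u\|_\infty+\|u\|_\K\le C\|a\|_\K\|b\|_\K ,\qquad C=C(n).
\]
\item[ii)] If also $\|\sum_{j>L}a_j\|_\K\to0$ as $L\to\infty$, then $u$ is
uniformly continuous.
\item[iii)] Let $X$ be admissible. Wente's estimate holds on $X\times X$ if and
only if $X\subset\K$. For two admissible spaces, it holds on $X\times Y$ if and
only if the positive form $D$ of (\ref{defD}) satisfies
\begin{equation}\label{crit}
\sup_xD(a,b)(x)\le C\|a\|_X\|b\|_Y\qquad(a\in X,\ b\in Y).
\end{equation}
In that case the solution and the estimate extend to all of $X\times Y$.
\end{itemize}
\end{theorem}

This settles the question for the Besov-Morrey scale. Let $\N_{p,q,r}$ be the
homogeneous Besov-Morrey space $\N^{s}_{p,q,r}$ with the scale invariant
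smoothness $s=n/p$. Here $1\le q\le p<\infty$ and $1\le r\le\infty$.

\begin{theorem}\label{BM}
\begin{itemize}
\item[i)] Number two triples of indices so that $q_1/p_1\le q_2/p_2$, and let
$\theta=\min\{1,\,q_1(1-1/q_2)\}$. Wente's estimate holds on
$\N_{p_1,q_1,r_1}\times\N_{p_2,q_2,r_2}$ if and only if
\[
\frac1{r_1}+\frac1{r_2}\ge1\qquad\text{and}\qquad
\frac\theta{p_1}+\frac1{p_2}>\frac1n .
\]
In that case $W(a,b)$ is bounded and uniformly continuous for all $a,b$ in these
spaces.
\item[ii)] In particular, it holds on $\N_{p,q,r}\times\N_{p,q,r}$ if and only if
\[
r\le2\qquad\text{and}\qquad p<n\min\{q,2\},
\]
and then $\|W(a,b)\|_{\N_{p,q,1}}\le C\|a\|_{\N_{p,q,2}}\|b\|_{\N_{p,q,2}}$.
\end{itemize}
\end{theorem}

\begin{Remark}\normalfont
\begin{itemize}
\item The hypotheses of theorem \ref{keller} imply $a,b\in\N_{n,2,2}$, and its
conclusions follow from $u\in\N_{n,2,1}$. It is therefore the case $p=n$, $q=2$.
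One can take any $q\in(1,n]$ instead, but not $q=1$. For $q=2$ the smoothness
$1$ can be lowered to any $s>1/2$, but not to $1/2$.
\item By Bernstein's inequality and real interpolation, $\nabla a\in L^{n,r}$
implies $a\in\N_{p,p,r}$ for every $p>n$. Thus the $L^\infty$ bound for
$L^{n,r}\times L^{n,r'}$ on $\R^n$ is also included.
\item Without a structural assumption such as solidity there is no largest
space. The Jacobian vanishes on functions of $x_1$ alone, and on functions of
$x_2$ alone. For $a=\operatorname{sgn}x_1$ and $b=\operatorname{sgn}x_2$,
however, every solution has a logarithmic singularity.
\end{itemize}
\end{Remark}

The pointwise bound has a refinement with the best constant. Let $a^{x,r}$ be the
harmonic function in the ball $\Ba(x,r)$ with the boundary values of $a$, and set
\[
Ha(x)^2=\int_0^\infty r^{2-n}\int_{\Ba(x,r)}|\nabla a^{x,r}|^2\,dy\,\frac{dr}r .
\]

\begin{Proposition}\label{sharp}
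For Schwartz functions, $|W(a,b)|\le|S^{n-1}|^{-1}Ha\,Hb$ and $Ha\le C\,Ga$
everywhere. The constant $|S^{n-1}|^{-1}$ is optimal.
\end{Proposition}

The proof extends the polar coordinate argument of \cite{We,BC}. For $n=2$ one
has $Ha\le\|\nabla a\|_2$, and the constant is the known $1/2\pi$; see \cite{To}.

We turn to the application. Let $\K^{-1}$ be the space with one derivative less
than $\K$ (definition \ref{defK}). Put
$J=e_2\otimes e_1-e_1\otimes e_2\in so(m)$.

\begin{theorem}\label{gauge}
Let $m\ge2$.
\begin{itemize}
\item[i)] There are $\varepsilon,C>0$, depending on $n$ and $m$, with the
following property. For every antisymmetric $\Omega$ with
$\|\Omega\|_{\K^{-1}}\le\varepsilon$ there are matrix fields
$A\in\K\cap L^\infty$ and $B_{\mu\nu}=-B_{\nu\mu}\in\K$ such that
\begin{gather*}
\partial_\mu A-A\Omega_\mu=\sum_\nu\partial_\nu B_{\nu\mu},\\
\|A\|_\K+\|A^{-1}\|_\K+\|B\|_\K\le C\|\Omega\|_{\K^{-1}},\qquad
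\|\operatorname{dist}(A,SO(m))\|_\infty\le C\|\Omega\|_{\K^{-1}}^2 .
\end{gather*}
\item[ii)] Let $X$ be admissible and $X\not\subset\K$. Then there are $\mu\ne\nu$
and $a,b\in X$ of arbitrarily small norm such that
$\Omega=(\nabla a+\nabla^\perp b)J$ belongs to $L^1$, and to $L^2$ if $n\ge3$,
while (\ref{eqA}) has no solution in any neighbourhood of the origin.
\end{itemize}
\end{theorem}

Write $(B\nabla u)_\mu=\sum_\nu B_{\mu\nu}\partial_\nu u$.

\begin{Corollary}\label{reg}
Let $\Omega,A,B$ be as in theorem \ref{gauge} i), and suppose that
$\Omega\in L^2_{loc}$. Every $W^{1,2}_{loc}$ solution of (\ref{sys}) in an open
set satisfies
\[
\dv(A\nabla u-B\nabla u)=0 .
\]
If $p<\infty$ and $\|\Omega\|_{\K^{-1}}\le\varepsilon(n,m,p)$, then
$u\in W^{1,p}_{loc}$. Taking $p>n$ gives H\"older continuity.
\end{Corollary}

\begin{Remark}\normalfont
The smallness conditions of \cite{Ke,GX,Ba} all imply smallness in $\K^{-1}$.
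The latter does not require any Lebesgue or Morrey norm to be small. For example,
if $\chi\in C_c^\infty$ and $s<1/2$, then $\lambda^s\chi(x)\cos\lambda x_1\to0$
in $\K^{-1}$ as $\lambda\to\infty$. Unlike those constructions, ours uses no
Coulomb gauge: we apply Wente's estimate directly to $AA^T$.

Rivi\`ere \cite{Ri} asked for a version of his construction for small
$\Omega\in\M^n_2$, $n\ge3$. If $A$ and $A^{-1}$ are to be bounded, as they are in
the plane, part ii) rules this out, even for $\Omega\in L^{n,r}$ with $r>2$ (see
the end of section \ref{secBM}).
\end{Remark}

Section 2 gives the definitions and three lemmas. All proofs are in section 3.

\section{Definitions and preliminary results}

\subsection{Littlewood-Paley blocks and Besov-Morrey spaces}

Fix a smooth, radial, nonincreasing $\psi$ with $\psi=1$ for $|\xi|\le1$ and
$\psi=0$ for $|\xi|\ge2$. Put
\[
S_jf=\mathcal F^{-1}\big(\psi(2^{-j}\cdot)\mathcal Ff\big),\qquad
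f_j=S_jf-S_{j-1}f .
\]
The \emph{spectrum} of $f$ is the support of $\mathcal Ff$. Let $\mathcal Z$ be
the Banach space of real $a\in\Sc'$, modulo constants, with
$\nabla a=\sum_j\nabla a_j$ and finite norm $\sup_j\|a_j\|_\infty$. It contains
the bounded functions.

\begin{Definition}[Besov-Morrey spaces]
Let $\|f\|_{\M^p_q}=\sup_{x,R}R^{n/p-n/q}\|f\|_{L^q(\Ba(x,R))}$. The space
$\N_{p,q,r}$ consists of the $a\in\mathcal Z$ with
\[
\|a\|_{\N_{p,q,r}}
=\big\|\big(2^{jn/p}\|a_j\|_{\M^p_q}\big)_{j\in\mathbb Z}\big\|_{\ell^r}<\infty .
\]
\end{Definition}

Fix $N>n$. We measure the local size of the blocks by
\[
a_j^*=\omega_j*\sum_{|k-j|\le2}|a_k|,\qquad
\omega_j(y)=2^{jn}(1+2^j|y|)^{-N}.
\]
Each block is reproduced by a rescaled Schwartz kernel. Together with the form of
$\omega_j$, this gives
\begin{equation}\label{slow}
a_j^*(y)\le(1+2^j|y-z|)^Na_j^*(z),\qquad
|a_k|+2^{-j}|\nabla a_k|\le Ca_j^*\quad(|k-j|\le2).
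\end{equation}
The first inequality holds for every function $\omega_j*h$ with $h\ge0$.

\subsection{Spaces involving Riesz potentials}

Write $Ih=|x|^{1-n}*h$. For $h\ge0$ we have
\begin{equation}\label{A1}
I(\omega_j*h)\le C\,Ih,\qquad \sum_j2^{-j}\omega_j*h\le C\,Ih .
\end{equation}
The first inequality holds because $|x|^{1-n}$ is an $A_1$ weight. The second
follows by summing the kernels. Define
\begin{equation}\label{defD}
D(a,b)=I\Big(\sum_j2^ja_j^*b_j^*\Big).
\end{equation}
From (\ref{slow}), (\ref{A1}) and the Cauchy-Schwarz inequality we get, pointwise,
\begin{equation}\label{DG}
c\sum_ja_j^*b_j^*\le D(a,b)\le C\,Ga\,Gb,\qquad (Ga)^2\le C\,D(a,a).
\end{equation}

\begin{Definition}\label{defK}
The space $\K$ consists of the $a\in\mathcal Z$ with $\|a\|_\K<\infty$. The space
$\K^{-1}$ consists of the $f\in\Sc'$ with $f=\sum_jf_j$ and
\[
\|f\|_{\K^{-1}}=\sup_xG'f(x)<\infty,\qquad
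(G'f)^2=I\Big(\sum_j2^{-j}|f_j|^2\Big).
\]
\end{Definition}

Since $|f_j|^2\le C\omega_j*|f_j|^2$, (\ref{A1}) gives
\begin{equation}\label{sup}
\|a_j\|_\infty\le C\|a\|_\K,\qquad
\|f_j\|_\infty+\|S_jf\|_\infty\le C2^j\|f\|_{\K^{-1}} .
\end{equation}
Let $P$ be a Fourier multiplier that is smooth away from $0$ and homogeneous of
degree $d$. We let it act block by block. Then
$|Pf_j|\le C2^{jd}\omega_j*|f_j|$, so that pointwise
\begin{equation}\label{mult}
G'(\nabla a)\simeq Ga,\qquad G'(Pf)\le C\,G'f\ \ (d=0),\qquad
G(Pf)\le C\,G'f\ \ (d=-1).
\end{equation}
This applies in particular to the projection $\Q=\nabla\Delta^{-1}\dv$.

\begin{Lemma}\label{blocks}
\begin{itemize}
\item[i)] Let $g^j$ have spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, and let
$V=I(\sum_j2^{-j}|g^j|^2)$ be bounded. Then $g=\sum_jg^j\in\K^{-1}$ and
$(G'g)^2\le CV$. The same holds for $\K$ and $G$, with $2^j$ in place of $2^{-j}$.
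\item[ii)] If $I|f|$ is bounded, then $\|f\|_{\K^{-1}}\le C\|I|f|\|_\infty$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{local}
\begin{itemize}
\item[i)] The embeddings $\K\subset BMO\cap H^{1/2}_{loc}$ (modulo constants) and
$\K^{-1}\subset H^{-1/2}_{loc}$ are continuous.
\item[ii)] Every $f\in\K^{-1}$ is the limit in $H^{-1/2}_{loc}$ of functions
$f^L\in\Sc_0$ with $\|f^L\|_{\K^{-1}}\le C\|f\|_{\K^{-1}}$.
\item[iii)] Closed balls of $\K^{-1}$ are sequentially closed in $\mathcal D'$,
and $\K$ is complete.
\end{itemize}
\end{Lemma}

For $v\in\K\cap L^\infty$ and $f\in\K^{-1}$, the product $vf$ is thus defined by
the duality between $H^{1/2}$ and $H^{-1/2}$.

\begin{Lemma}\label{prod}
For $v\in\K\cap L^\infty$ and $f\in\Sc_0$,
\begin{equation}\label{prod1}
G'(vf)^2\le C\,I\Big(\sum_j2^{-j}|f_j|^2|S_{j-3}v|^2\Big)
+C\|v\|_\K^2\|f\|_{\K^{-1}}^2 .
\end{equation}
For all $f\in\K^{-1}$ we have
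$\|vf\|_{\K^{-1}}\le C(\|v\|_\infty+\|v\|_\K)\|f\|_{\K^{-1}}$. Moreover,
$\K\cap L^\infty$ is a Banach algebra.
\end{Lemma}

\subsection{Admissible spaces}

Write $g\prec f$ if $|g_j|\le f^*_{j-1}+f^*_j+f^*_{j+1}$ for all $j$.

\begin{Definition}\label{adm}
Let $X\supset\Sc_0$ be a Banach space continuously embedded in $\mathcal Z$. It
is admissible if its norm is invariant under translations and under
$a\mapsto a(2\,\cdot)$, and if for some $N>n$ and some $C$
\[
f\in X,\quad g\in\Sc_0,\quad g\prec f\quad\Longrightarrow\quad
\|g\|_X\le C\|f\|_X .
\]
\end{Definition}

The last property persists when $N$ is increased. In (\ref{crit}), $N$ is any
exponent that works for both spaces, and constants may depend on it.

The space $\K$ is admissible by (\ref{DG}). The spaces $\N_{p,q,r}$ are
admissible by Minkowski's inequality. So are the spaces
$\{\nabla a\in L^{n,r}\}$, by the Littlewood-Paley theorem and the
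Fefferman-Stein maximal inequality.

\section{Proofs}

\subsection{Some preliminary remarks}

Let $\Gamma$ be the fundamental solution of $-\Delta$, so that
$\nabla\Gamma(x)=-x/(|S^{n-1}||x|^n)$. For a vector field $F$ write
$\nabla\Gamma*F=\sum_\kappa\partial_\kappa\Gamma*F_\kappa$. For Schwartz
functions we then have $W(a,b)=\nabla\Gamma*(a\nabla^\perp b)$.

As in \cite{Ke}, we split the Jacobian into paraproducts and use its divergence
structure only for comparable frequencies. Let $a,b\in\mathcal Z$ with $D(a,b)$
bounded, and set
\[
u_{jk}=\begin{cases}
\nabla\Gamma*(a_j\nabla^\perp b_k),&|j-k|\le2,\\
(-\Delta)^{-1}(\nabla a_j\cdot\nabla^\perp b_k),&|j-k|\ge3 .
\end{cases}
\]
In the second case, with $l=\max\{j,k\}$, the product has spectrum in
$\{2^{l-2}\le|\xi|\le2^{l+2}\}$. There $(-\Delta)^{-1}$ is $2^{-2l}$ times the
convolution with a Schwartz kernel at scale $2^{-l}$. Hence (\ref{slow}) gives
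\begin{equation}\label{ujk}
|u_{jk}|\le C\begin{cases}
2^jI(a_j^*b_j^*),&|j-k|\le2,\\
2^{-|j-k|}a_j^*b_k^*,&|j-k|\ge3 .
\end{cases}
\end{equation}
Each $u_{jk}$ is bounded, has compact spectrum and solves
$-\Delta u_{jk}=\nabla a_j\cdot\nabla^\perp b_k$.

Suppose that $\sum_{j,k}|u_{jk}|$ is bounded, and put $W(a,b)=\sum_{j,k}u_{jk}$.
On $\Sc_0$ this agrees with the previous definition. By dominated convergence,
the Jacobians of $\sum_{|j|\le L}a_j$ and $\sum_{|k|\le L}b_k$ converge in $\Sc'$
to $-\Delta W(a,b)$. This limit is what we mean by $\nabla a\cdot\nabla^\perp b$.
If $a,b\in W^{1,2}_{loc}$, the truncated gradients converge in $L^2_{loc}$, so
the limit is the usual Jacobian.

\subsection{Proof of theorem \ref{main} i) and ii)}

By (\ref{ujk}), Young's inequality for sequences and (\ref{DG}),
\[
\sum_{j,k}|u_{jk}|\le CD(a,b)
+C\Big(\sum_j(a_j^*)^2\Big)^{1/2}\Big(\sum_k(b_k^*)^2\Big)^{1/2}
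\le C\,Ga\,Gb .
\]
Next we bound $\|u\|_\K$. The terms with $|j-k|\le2$ add up to $\nabla\Gamma*F$,
where $F=\sum_{|j-k|\le2}a_j\nabla^\perp b_k$ satisfies $I|F|\le CD(a,b)$. Lemma
\ref{blocks} ii) and (\ref{mult}) give
$\|\nabla\Gamma*F\|_\K\le C\|a\|_\K\|b\|_\K$.

The function $g^k=\sum_{j\le k-3}u_{jk}$ satisfies $|g^k|\le C\|a\|_\K b_k^*$ by
(\ref{ujk}) and (\ref{sup}). So lemma \ref{blocks} i) gives the same bound for
$\sum_kg^k$. The terms with $k\le j-3$ are symmetric. This proves i).

For ii), part i) shows that $W(S_La,b)\to u$ uniformly. For fixed $L$ and
$M>L+5$, (\ref{ujk}) gives
\[
\|W(S_La,b-S_Mb)\|_\infty\le C2^{L-M}\|a\|_\K\|b\|_\K .
\]
Finally, $W(S_La,S_Mb)$ is bounded and has compact spectrum, so it is Lipschitz.
\qed

\subsection{Proof of theorem \ref{main} iii)}

\textbf{\textit{Sufficiency.}} Assume (\ref{crit}). Fix $x\in\R^n$ and
$l\in\mathbb Z$, and put $\tilde b(y)=b(x+2^{-l}(y-x))$. Then
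$\tilde b_j^*(x)=b^*_{j+l}(x)$ and $\|\tilde b\|_Y=\|b\|_Y$. By (\ref{DG}),
\[
\sum_ja_j^*(x)b_{j+l}^*(x)\le CD(a,\tilde b)(x)\le C\|a\|_X\|b\|_Y .
\]
Multiply by $2^{-|l|}$ and sum over $l$. With (\ref{ujk}) this gives
$\sum|u_{jk}|\le C\|a\|_X\|b\|_Y$.

\medskip\noindent
\textbf{\textit{Necessity.}} We show that $D$ is attained, up to a constant, by
test functions. The symbol $\E$ denotes the average over finitely many
independent signs.

\begin{Lemma}\label{test}
Let $f,g\in\mathcal Z$ and $0<t<D(f,g)(0)$. There are $\mu\ne\nu$ and random
functions $a,b\in\Sc_0$ such that always $a\prec f$ and $b\prec g$, and
\[
\E\,W(a,b)(0)\ge ct,\qquad \E\,a(y)^2\le C\sum_jf_j^*(y)^2\quad(y\in\R^n).
\]
The constants depend only on $n$ and $N$.
\end{Lemma}

\textit{Proof.} Let $z$ range over $\mathbb Z^n+(\frac12,\dots,\frac12)$. Put
$\lambda_{jz}=f_j^*(2^{-j}z)$ and $\lambda'_{jz}=g_j^*(2^{-j}z)$. Splitting the
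$j$-th integral in (\ref{defD}) into dyadic cubes of side $2^{-j}$ and using
(\ref{slow}), we get
\[
D(f,g)(0)\le C\sum_{j,z}|z|^{1-n}\lambda_{jz}\lambda'_{jz}.
\]
Hence there are an index $\mu$ and a finite set $\mathcal I$ of pairs $(j,z)$ with
\begin{equation}\label{finite}
\sum_{\mathcal I}|z_\mu||z|^{-n}\lambda_{jz}\lambda'_{jz}\ge ct .
\end{equation}
Choose any $\nu\ne\mu$.

Fix a radial Schwartz function $h\ge0$ that is positive on the closed unit ball
and has spectrum in $\{|\xi|\le1/2\}$. Put $\phi=h\cos y_\nu$ and
$\chi=h\sin y_\nu$. Then
$\nabla\phi\cdot\nabla^\perp\chi=\frac12\partial_\mu(h^2)$. Newton's theorem on
radial potentials gives
\begin{equation}\label{newton}
W(\phi,\chi)(-z)=\frac{z_\mu}{2|S^{n-1}||z|^n}\int_{\Ba(0,|z|)}h^2 .
\end{equation}
The integral is bounded below, since $|z|\ge1/2$. With independent signs
$\epsilon_{jz}$, define
\[
a=c_1\sum_{\mathcal I}\epsilon_{jz}\lambda_{jz}\,\phi(2^jy-z),\qquad
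b=c_1\sum_{\mathcal I}\epsilon_{jz}\operatorname{sgn}(z_\mu)\lambda'_{jz}\,
\chi(2^jy-z).
\]
By (\ref{slow}), $\sum_z\lambda_{jz}|\phi(2^jy-z)|\le Cf_j^*(y)$. This gives the
bound for $\E\,a^2$. The terms of level $j$ contribute only to the blocks $j-1$,
$j$ and $j+1$. Using (\ref{slow}) once more, we get $a\prec f$ for a small
constant $c_1$, and likewise $b\prec g$.

The mixed terms disappear from $\E\,W(a,b)(0)$. Since $W$ commutes with
translations and dilations, (\ref{newton}) and (\ref{finite}) bound the sum of
the diagonal terms from below by $ct$.
\qed

Suppose Wente's estimate holds on $X\times Y$, and let $f\in X$, $g\in Y$. The
lemma gives
\[
ct\le\E\|W(a,b)\|_\infty\le C\|f\|_X\|g\|_Y\qquad\text{for all }0<t<D(f,g)(0).
\]
By translation invariance, (\ref{crit}) follows.

For $X=Y$, (\ref{DG}) shows that (\ref{crit}) is equivalent to
$\|\cdot\|_\K\le C\|\cdot\|_X$. By the closed graph theorem, this is equivalent
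to $X\subset\K$.
\qed

\subsection{Proof of theorem \ref{BM}}\label{secBM}

Put $\gamma=n\theta/p_1+n/p_2$. The second condition in i) reads $\gamma>1$.

\medskip\noindent
\textbf{\textit{Sufficiency.}} Let
\[
\alpha_j=2^{jn/p_1}\|a_j^*\|_{\M^{p_1}_{q_1}},\qquad
\beta_j=2^{jn/p_2}\|b_j^*\|_{\M^{p_2}_{q_2}} .
\]
The norms of $a$ and $b$ control $\|\alpha\|_{\ell^{r_1}}$ and
$\|\beta\|_{\ell^{r_2}}$. By (\ref{slow}), $a_j^*\le C\alpha_j$ and
$b_j^*\le C\beta_j$. In particular
$a_j^*\le C\alpha_j^{1-\theta}(a_j^*)^\theta$. Since $\theta/q_1+1/q_2\le1$,
H\"older's inequality gives
\[
R^{-n}\int_{\Ba(x,R)}a_j^*b_j^*\le C\alpha_j\beta_j\min\{1,(2^jR)^{-\gamma}\}.
\]
Summing over the radii $R=2^{l-j}$ and using $\gamma>1$, we obtain
\[
2^jI(a_j^*b_j^*)\le C\alpha_j\beta_j\sum_{l\in\mathbb Z}2^l\min\{1,2^{-l\gamma}\}
\le C\alpha_j\beta_j .
\]
By (\ref{ujk}), $\sum\|u_{jk}\|_\infty\le C\sum2^{-|j-k|}\alpha_j\beta_k$. If
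$1/r_1+1/r_2\ge1$, this is at most
$C\|\alpha\|_{\ell^{r_1}}\|\beta\|_{\ell^{r_2}}$. The estimate follows. So does
uniform continuity, because each $u_{jk}$ is Lipschitz.

\medskip\noindent
\textbf{\textit{The bound in ii).}} For equal indices $\gamma=nt/p$, where
$t=\min\{q,2\}$. If $|j-k|\ge3$, then $u_{jk}$ has boundedly many nonzero blocks.
Estimating the lower frequency factor in (\ref{ujk}) in $L^\infty$ gives
\begin{equation}\label{Nest}
\|u_{jk}\|_{\N_{p,q,1}}\le C2^{-|j-k|}\alpha_j\beta_k .
\end{equation}
Now let $|j-k|\le2$. The block $(u_{jk})_l$ vanishes for $l>j+4$. In general it
is bounded by $C2^{j-l}V$, where $V=\omega_l*(a_j^*b_j^*)$. We have $q/t\ge1$ and
$a_j^*b_j^*\le C(\alpha_j\beta_j)^{1-t/2}(a_j^*b_j^*)^{t/2}$. The inequalities of
Minkowski and H\"older, followed by (\ref{slow}), therefore give
\[
\|V\|_{\M^{p/t}_{q/t}}\le C2^{-j\gamma}\alpha_j\beta_j,\qquad
\|V\|_\infty\le C2^{(l-j)\gamma}\alpha_j\beta_j .
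\]
Since $\|V\|_{\M^p_q}\le\|V\|_\infty^{1-1/t}\|V\|_{\M^{p/t}_{q/t}}^{1/t}$, it
follows that
\[
2^{ln/p}\|(u_{jk})_l\|_{\M^p_q}\le C2^{(l-j)(\gamma-1)}\alpha_j\beta_j .
\]
Summing over $l\le j+4$ gives (\ref{Nest}) in this case too. It remains to sum
(\ref{Nest}) over $j$ and $k$.

\medskip\noindent
\textbf{\textit{Necessity of $\gamma>1$.}} Suppose $\gamma\le1$. Put
$d_i=nq_i/p_i$, so that $d_1\le d_2\le n$. Let $\tau=0$ if $\theta=1$, and
$\tau=d_1$ otherwise. Set $\sigma_i=(d_i-\tau)/q_i\ge0$. In both cases
\[
\tau+\sigma_1+\sigma_2=\gamma\le1 .
\]
Let $\Lambda_l$ be the part of the lattice $\lceil2^{l\tau/n}\rceil\mathbb Z^n$
in the shell $2^l\le|z|<2^{l+1}$. Since $\tau<n$, we have
$\#\Lambda_l\simeq2^{l(n-\tau)}$ for $l\ge l_0$. Put
$\Lambda=\bigcup_{l_0\le l<l_0+L}\Lambda_l$. With $h$ as in lemma \ref{test},
define for $i=1,2$
\[
f^i=\cos y_1\sum_{z\in\Lambda}|z|^{-\sigma_i}h(y-z),\qquad
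F^i=\sum_{z\in\Lambda}|z|^{-\sigma_i}\mathbf 1_{z+[0,1)^n}.
\]
Only the blocks $-1,0,1$ of $f^i\in\Sc_0$ are nonzero. As $h\ge0$, we get
$(f^i)_0^*\ge\omega_0*|f^i|\ge cF^i$. Hence
\begin{equation}\label{Dlow}
D(f^1,f^2)(0)\ge c\sum_{z\in\Lambda}|z|^{1-n-\sigma_1-\sigma_2}
\ge c\sum_{l_0\le l<l_0+L}2^{l(1-\gamma)}\ge cL .
\end{equation}

On the other hand $|f^i|\le C\omega_0*F^i$, so
$\|f^i\|_{\N_{p_i,q_i,r_i}}\le C\|F^i\|_{\M^{p_i}_{q_i}}$. If $q_i<p_i$, that is
$d_i<n$, we claim that
\[
\sum_{z\in\Lambda\cap\Ba(x,R)}|z|^{\tau-d_i}\le CR^{n-d_i}\qquad(R\ge1).
\]
For $|x|\le2R$, the sum is at most $C\sum_{2^l\le3R}2^{l(n-d_i)}$. For $|x|>2R$,
it has at most $C(1+R^n|x|^{-\tau})$ terms, each comparable to
$|x|^{\tau-d_i}\le1$. This proves the claim. Since also $F^i\le1$, we get
$\|F^i\|_{\M^{p_i}_{q_i}}\le C$.

If $q_i=p_i$, then $\|F^i\|_{p_i}\le CL^{1/p_i}$, and $1/p_i=\sigma_i/(n-\tau)$.
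In all cases the product of the two norms is at most
\[
CL^{(\sigma_1+\sigma_2)/(n-\tau)}\le CL^{(1-\tau)/(n-\tau)}\le CL^{1/n}.
\]
By (\ref{Dlow}), condition (\ref{crit}) fails.

\medskip\noindent
\textbf{\textit{Necessity of $1/r_1+1/r_2\ge1$.}} Let
$\mathcal F\rho=\psi-\psi(2\,\cdot)\ge0$ and $f=\sum_{j=1}^L\rho(2^j\cdot)$. Then
$\|f\|_{\N_{p,q,r}}\le CL^{1/r}$ for all indices, and $f_j(0)\ge c$ for
$1\le j\le L$. By (\ref{DG}), $D(f,f)(0)\ge cL$. So (\ref{crit}) forces
$1/r_1+1/r_2\ge1$.
\qed

The last function satisfies $|\nabla f|\le C\min\{2^L,|x|^{-1},|x|^{-2}\}$. Thus
$\|\nabla f\|_{L^{n,r}}\le CL^{1/r}$, whereas $\|f\|_\K\ge cL^{1/2}$. This shows
that $\{\nabla a\in L^{n,r}\}\not\subset\K$ for $r>2$.

\subsection{Proof of proposition \ref{sharp}}

Take $x=0$ and let $\mathcal L=y_\mu\partial_\nu-y_\nu\partial_\mu$. In polar
coordinates,
\[
W(a,b)(0)=\frac1{|S^{n-1}|}\int_0^\infty\!\int_{S^{n-1}}
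(a\,\mathcal Lb)(r\vartheta)\,d\vartheta\,\frac{dr}r .
\]
Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$, and put
$e(f,g)=\sum_ll\langle\Pi_lf,\Pi_lg\rangle$. Then
$Ha(0)^2=\int_0^\infty e(a(r\cdot),a(r\cdot))\,dr/r$.

The skew-adjoint operator $\mathcal L$ commutes with $\Pi_l$. Its eigenvalues in
degree $l$ have the form $ik$ with $|k|\le l$. The Cauchy-Schwarz inequality now
gives the first estimate. Equality holds for
$a+ib=e^{-|y|^2}(y_\mu+iy_\nu)$.

Since $l^2\le l(l+n-2)$, we have $|e(f,g)|\le\|\nabla_{S^{n-1}}f\|_2\|g\|_2$. With
$s_j=\|a_j^*(r\cdot)\|_{L^2(S^{n-1})}$, (\ref{slow}) yields
\[
e(a(r\cdot),a(r\cdot))\le Cr\sum_{j,k}2^{\min\{j,k\}}s_js_k\le Cr\sum_j2^js_j^2 .
\]
Integrating against $dr/r$ gives $Ha(0)^2\le CD(a,a)(0)\le C\,Ga(0)^2$.
\qed

\subsection{Proof of theorem \ref{gauge} i)}

\textbf{\textit{A div-curl form of the estimate.}} Let $E\in\K^{-1}$ be a
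divergence free vector field, and put
\begin{equation}\label{defB}
B_{\nu\mu}=\Delta^{-1}(\partial_\nu E_\mu-\partial_\mu E_\nu).
\end{equation}
Then $E_\mu=\sum_\nu\partial_\nu B_{\nu\mu}$, and $GB\le C\,G'E$ by (\ref{mult}).
If $E$ and $v\in\K$ are smooth, then
\[
E\cdot\nabla v=\sum_{\nu<\mu}
(\partial_\nu B_{\nu\mu}\,\partial_\mu v-\partial_\mu B_{\nu\mu}\,\partial_\nu v).
\]
By theorem \ref{main} there is a function $w$, necessarily smooth, with
\begin{equation}\label{dc}
\Delta w=E\cdot\nabla v,\qquad |w|\le C\,G'E\;Gv\quad\text{a.e.}
\end{equation}

For a Schwartz function $F$ we have $\sum_j2^{-j}|F_j|^2\in L^1\cap L^\infty$. So
$G'F$ is continuous and vanishes at infinity. Let $F,\tilde F$ be matrix valued
Schwartz vector fields. By (\ref{dc}), the equation
\[
\Delta\Theta=\sum_\mu\Big[(\Q F-F)_\mu(\Q\tilde F)_\mu^T
+(\Q\tilde F)_\mu(\Q F-F)_\mu^T\Big]
\]
has a solution $\Theta(F,\tilde F)$ vanishing at infinity. It is unique, hence
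bilinear, and
\begin{equation}\label{Theta}
|\Theta(F,\tilde F)|\le C\,G'F\;G'\tilde F\quad\text{everywhere.}
\end{equation}

\medskip\noindent
\textbf{\textit{Potentials in $\Sc_0$.}} Let $\Omega$ have entries in $\Sc_0$,
and let $\delta=\|\Omega\|_{\K^{-1}}$ be small. For bounded matrix fields $v$ put
\[
Tv=-\nabla\Gamma*(v\Omega),\qquad\text{so that}\qquad \nabla Tv=\Q(v\Omega).
\]
The image under $T$ of the unit ball of $L^\infty$ is bounded in $C^{0,1/2}$ and
is uniformly $O((1+|x|)^{1-n})$. Thus $T$ is compact on $L^\infty$.

Suppose that $A\in L^\infty$ solves $A=M+TA$ with a constant matrix $M$. By
Schauder estimates, $A$ is smooth with bounded derivatives. So $A\Omega$ is a
Schwartz field, and $A\in\K$. Lemma \ref{prod} gives
\[
\|A\|_\K\le C\|A\Omega\|_{\K^{-1}}\le C\delta(\|A\|_\infty+\|A\|_\K).
\]
For small $\delta$ it follows that
\begin{equation}\label{apriori}
\|A\|_\K+\|A\Omega\|_{\K^{-1}}\le C\delta\|A\|_\infty .
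\end{equation}
The field $E=\nabla A-A\Omega=\Q(A\Omega)-A\Omega$ is divergence free.
Antisymmetry gives $A\Omega_\mu A^T+A\Omega_\mu^TA^T=0$, and therefore
\[
\partial_\mu(AA^T)=E_\mu A^T+AE_\mu^T .
\]
Take the divergence and use $A\to M$ at infinity. This gives
\begin{equation}\label{key}
AA^T-MM^T=\Theta(A\Omega,A\Omega).
\end{equation}
By (\ref{Theta}) and (\ref{apriori}),
\[
\|AA^T-MM^T\|_\infty\le C\delta^2\|A\|_\infty^2 .
\]
In the operator norm $|AA^T|=|A|^2$. Hence $\|A\|_\infty\le2|M|$ for small
$\delta$.

Taking $M=0$ shows that $1-T$ is injective. By the Fredholm alternative it is
invertible. Set $A=(1-T)^{-1}\id$. Then
\[
\|A\|_\K+\|E\|_{\K^{-1}}\le C\delta,\qquad\|AA^T-\id\|_\infty\le C\delta^2 .
\]
The determinant of $A$ is continuous, never zero, and tends to $1$ at infinity.
So it is positive, and $\operatorname{dist}(A,SO(m))\le C\delta^2$. The field
$AA^T-\id$ has norm at most $C\delta$ in the algebra $\K\cap L^\infty$. The
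Neumann series in $A^{-1}=A^T(AA^T)^{-1}$ then gives $\|A^{-1}\|_\K\le C\delta$.

\medskip\noindent
\textbf{\textit{General potentials.}} Choose antisymmetric $\Omega^L\to\Omega$ as
in lemma \ref{local} ii), and let $A^L$ be the corresponding solutions. They are
bounded in $L^\infty\cap H^{1/2}_{loc}$. A subsequence converges to some $A$
almost everywhere and weakly in $H^{1/2}_{loc}$.

Since $\Omega^L\to\Omega$ strongly in $H^{-1/2}_{loc}$, we have
$A^L\Omega^L\to A\Omega$ in $\mathcal D'$. Thus $E=\nabla A-A\Omega$ is
divergence free. The bound on the distance to $SO(m)$ passes to the limit. By
lemma \ref{local} iii), so do the bounds for $\nabla A$, $\nabla A^{-1}$ and $E$
in $\K^{-1}$. Define $B$ by (\ref{defB}).
\qed

\subsection{Proof of theorem \ref{gauge} ii)}

\textbf{\textit{A fixed gain at arbitrarily small cost in $X$.}} We first take
$m=2$. For every $\eta>0$ there is $f\in\Sc_0$ with $\|f\|_\K=1$ and
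$\|f\|_X\le\eta$. Otherwise Wente's estimate would hold on $X\times X$, and
theorem \ref{main} would give $X\subset\K$. After a translation, $Gf(0)\ge1/2$.

Lemma \ref{test} with $g=f$ gives random $a,b\prec f$ with
\[
\E\,W(a,b)(0)\ge c,\qquad\sup_y\E\,a(y)^2\le C,\qquad\|a\|_X+\|b\|_X\le C\eta .
\]
Put $\Omega=\delta(\nabla a+\nabla^\perp b)J$, so that
$\|\Omega\|_{\K^{-1}}\le C\delta$. For small $\delta$, let $A=(1-T)^{-1}\id$.

Identify $J$ with the imaginary unit. The operator $1-T$ is also invertible on
the subspace of complex valued functions, so $A$ is complex valued. It has no
zeros and tends to $1$ at infinity. Hence $A=e^\zeta$ with $\zeta$ smooth and
vanishing at infinity. From
$\nabla\zeta=i\delta(\nabla a+\nabla^\perp b)+E/A$ we get
\[
\Delta(\zeta-i\delta a)=E\cdot\nabla A^{-1}.
\]
By (\ref{dc}) and Liouville's theorem, $|\zeta-i\delta a|\le C\delta^2$. Thus
$|A-1|\le C\delta(1+|a|)$, and so $\E|S_j(A-1)(y)|^2\le C\delta^2$ for all $j$
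and $y$.

By (\ref{slow}) we also have
$|\Omega_j|\le C\delta2^j(f^*_{j-1}+f_j^*+f^*_{j+1})$ for the blocks of $\Omega$,
and this bound is not random. Therefore (\ref{prod1}) gives
\[
\E\,G'\big((A-1)\Omega\big)(0)^2\le C\delta^4 .
\]
Since $\Q\Omega=\delta\nabla a\,J$ and
$\Q\Omega-\Omega=-\delta\nabla^\perp b\,J$, we have
$\Theta(\Omega,\Omega)=2\delta^2W(a,b)\,\id$. Now (\ref{key}), bilinearity and
(\ref{Theta}) give
\[
\big||A(0)|^2-1-2\delta^2W(a,b)(0)\big|\le C\delta\,G'\big((A-1)\Omega\big)(0).
\]
As a matrix, $A(0)$ has determinant $|A(0)|^2$. Hence
\[
\E\det A(0)\ge1+2c\delta^2-C\delta^3 .
\]
Fix a small $\delta$, independent of $\eta$. Some choice of signs gives
$\det A(0)\ge1+c_0$, where $c_0=c\delta^2$. For $m>2$ the solution is
$A\oplus\id_{m-2}$, and the same inequality holds.

\medskip\noindent
\textbf{\textit{Superposition.}} Apply this with $\eta=2^{-i}\eta_0$ for $i\ge1$,
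and pass to a subsequence along which $(\mu,\nu)$ is constant. We obtain
potentials $\Omega^i$, operators $T^i$ and solutions $A^i=(1-T^i)^{-1}\id$ with
\[
\det A^i(0)\ge1+c_0,\qquad |A^i|,\ |(A^i)^{-1}|\le2 .
\]
Let $\|v\|_*=\|(1+|y|)^{-2}v\|_{2n}$. By H\"older's inequality, $T^i$ is bounded
from this norm to $L^\infty$. Choose nondecreasing constants
$C_i\ge1+\|\Omega^i\|_1+\|\Omega^i\|_2$ such that
\[
[T^iv]_{C^{0,1/2}}+\|T^iv\|_{2n}\le C_i\|v\|_\infty,\qquad
\|(1-T^i)^{-1}T^iv\|_\infty\le C_i\|v\|_* .
\]
Let $\lambda_0=1$, and choose powers of two $\lambda_i$ with
$(\lambda_i/\lambda_{i-1})^{1/2}\le4^{-i}C_i^{-2}$. Put
\[
\Omega=\sum_{i\ge1}\lambda_i^{-1}\Omega^i(\cdot/\lambda_i).
\]
The series converges in $L^1$, and in $L^2$ if $n\ge3$. Since $X$ is complete and
dilation invariant, $\Omega=(\nabla a+\nabla^\perp b)J$ with
$\|a\|_X+\|b\|_X\le C\eta_0$.

Suppose that $A$ solves (\ref{eqA}) in a ball around $0$, and extend it by zero.
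Put
\[
\tilde A^i=A(\lambda_i\,\cdot),\qquad V^i=(T^i\tilde A^i)(\cdot/\lambda_i).
\]
Then $[V^i]_{C^{0,1/2}}\le C_i\lambda_i^{-1/2}\|A\|_\infty$ and
$\|V^i\|_{2n}\le C_i\lambda_i^{1/2}\|A\|_\infty$. The function
$\Phi=A-\sum_iV^i$ belongs to $L^{2n}(\R^n)$ and is harmonic near $0$. Splitting
$\R^n$ at $|y|=c/\lambda_i$, we see that
$\|\Phi(\lambda_i\,\cdot)-\Phi(0)\|_*\le C_A\lambda_i$. Here and below, $C_A$ is
independent of $i$.

Set $M_i=\Phi(0)+\sum_{l<i}V^l(0)$ and $U^i=M_i+T^i\tilde A^i$. The remainder
$R^i=\tilde A^i-U^i$ is
\[
R^i(y)=\Phi(\lambda_iy)-\Phi(0)+\sum_{l<i}\big(V^l(\lambda_iy)-V^l(0)\big)
+\sum_{l>i}V^l(\lambda_iy).
\]
By the choice of the $\lambda_i$,
\[
C_i\|R^i\|_*\le C_AC_i\Big(\lambda_i+\sum_{l<i}C_l(\lambda_i/\lambda_l)^{1/2}
+\sum_{l>i}C_l(\lambda_l/\lambda_i)^{1/2}\Big)\longrightarrow0 .
\]
We have $(1-T^i)U^i=M_i+T^iR^i$. Hence $\|U^i-M_iA^i\|_\infty\to0$.

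It follows that $\tilde A^i-M_iA^i\to0$ in $L^{2n}(\Ba(0,1))$. Since $A$ and
$A^{-1}$ are bounded near $0$, the matrices $M_i$ are bounded and
$\liminf|\det M_i|>0$. On the other hand $U^i(0)=M_{i+1}$, so
\[
M_{i+1}=M_iA^i(0)+o(1).
\]
Thus $|\det M_{i+1}|\ge(1+c_0/2)|\det M_i|$ for all large $i$. This contradicts
the boundedness of the $M_i$.
\qed

\subsection{Proof of corollary \ref{reg}}

We have $\Delta A=\dv(A\Omega)$ with $A\Omega\in L^2_{loc}$, so
$A\in W^{1,2}_{loc}$. By (\ref{defB}), $B\in W^{1,2}_{loc}$ as well. Testing
(\ref{sys}) with $A^T\varphi$, $\varphi\in C_c^\infty$, gives
\[
\dv(A\nabla u)=\sum_{\mu,\nu}\partial_\nu B_{\nu\mu}\,\partial_\mu u
=\dv(B\nabla u).
\]

For the integrability we use the commutator method of \cite{IS}. By \cite{CRW},
the commutator of a Riesz transform $R_\mu$ with a function $v$ has norm at most
$C_s\|v\|_{BMO}$ on $L^s$, $1<s<\infty$. The antisymmetry of $B_{\mu\nu}$ gives
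\[
\sum_{\mu,\nu}R_\mu B_{\mu\nu}R_\nu=\sum_{\mu,\nu}[R_\mu,B_{\mu\nu}]R_\nu .
\]
By lemma \ref{local} i), the operator
$\mathcal C=A^{-1}([A,\Q]+\Q B\Q)$ therefore has norm at most
$C_s\|\Omega\|_{\K^{-1}}$ on $L^s$.

Assume that $u\in W^{1,s}_{loc}$ with $s\ge2$. Let $\eta$ be a cut-off function
and $F=\nabla(\eta u)$. Since $\Q F=F$, we have $(1-\mathcal C)F=A^{-1}Z$ with
$Z=\Q((A-B)F)$. In particular $Z\in L^s$. By the conservation law,
\[
Z=\Q\big((A-B)(u\otimes\nabla\eta)\big)
+\nabla\Delta^{-1}\big(\nabla\eta\cdot(A-B)\nabla u\big).
\]
As $B\in BMO$, all powers of $|B|$ are locally integrable. The Sobolev and
Hardy-Littlewood-Sobolev inequalities then give $Z\in L^t$ for $t=s(1+1/n)$.

If $\|\Omega\|_{\K^{-1}}$ is small, the Neumann series for $F$ converges in both
$L^s$ and $L^t$. So $u\in W^{1,t}_{loc}$. Starting from $s=2$, finitely many
steps reach $p$.
\qed

\subsection{Proof of lemma \ref{blocks}}

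i) As in (\ref{sup}), $\|g^j\|_\infty\le C2^j\|V\|_\infty^{1/2}$. So the series
converges in $\Sc'$ and $g=\sum_kg_k$. Moreover
\[
|g_k|^2\le C\sum_{|j-k|\le3}\omega_k*|g^j|^2 ,
\]
and (\ref{A1}) gives the estimate. For $\K$ the argument is the same, with
convergence modulo constants.

ii) Put $F^j=\omega_j*|f|$. The kernel of the $j$-th block is bounded by
$C\omega_j(y)(1+2^j|y|)^{-N}$. Also $|f_j|\le CF^j$ and
$F^j(y)\le(1+2^j|y-z|)^NF^j(z)$. Together these give
\[
|f_j|^2\le C\,\omega_j*(|f|F^j).
\]
Both inequalities in (\ref{A1}) now yield
\[
(G'f)^2\le C\,I\Big(|f|\sum_j2^{-j}F^j\Big)\le C\,I\big(|f|\,I|f|\big)
\le C\|I|f|\|_\infty^2 .
\]
Finally $|S_jf|\le C2^jI|f|$, so $f=\sum_jf_j$.
\qed

\subsection{Proof of lemma \ref{local}}

i) On a ball of radius $2^{-l}$, the mean of $|a_j|^2$ is at most
$C2^{l-j}\|a\|_\K^2$. Also $|\nabla S_la|\le C2^l\|a\|_\K$ by (\ref{sup}).
Writing $a=S_la+\sum_{j>l}a_j$ gives the $BMO$ bound.

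Given a ball, choose a real Schwartz function $\eta$ with $\eta(0)=1$, with
spectrum in $\{|\xi|\le1/4\}$, and without zeros on the closed ball. For
$j\ge1$, the functions $\eta a_j$ and $\eta f_j$ have spectra in boundedly
overlapping dyadic annuli. Since $\eta^2\le C_\eta|y|^{1-n}$,
\[
\sum_{j\ge1}2^j\|\eta a_j\|_2^2\le C_\eta\,Ga(0)^2,\qquad
\sum_{j\ge1}2^{-j}\|\eta f_j\|_2^2\le C_\eta\,G'f(0)^2 .
\]
So $\sum_{j\ge1}a_j$ converges in $H^{1/2}_{loc}$ and $\sum_{j\ge1}f_j$ converges
in $H^{-1/2}_{loc}$. The low frequencies are controlled by (\ref{sup}).

ii) Take $f^L=\eta(2^{-L}\cdot)\sum_{|j|\le L}f_j$ with one fixed $\eta$ as
above. The bound follows from lemma \ref{blocks} i). The convergence follows from
the proof of i), since $\eta(2^{-L}\cdot)\to1$ in $C^\infty_{loc}$.

iii) By (\ref{sup}), a bounded sequence in $\K^{-1}$ is bounded in $\Sc'$. If it
converges in $\mathcal D'$, it therefore converges in $\Sc'$, and its blocks
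converge pointwise. The limit $f$ inherits the bound on $S_jf$ in (\ref{sup}), so
$f=\sum_jf_j$. Fatou's lemma bounds $G'f$. Completeness of $\K$ follows from that
of $\mathcal Z$, from (\ref{sup}) and from Fatou's lemma.
\qed

\subsection{Proof of lemma \ref{prod}}

For $f\in\Sc_0$ write
\[
vf=\sum_jf_j\,S_{j-3}v+\sum_{|j-k|\le2}v_jf_k+\sum_jv_j\,S_{j-3}f .
\]
By lemma \ref{blocks} i), the first sum gives the first term in (\ref{prod1}).
For the second sum,
\[
I\Big(\sum_{|j-k|\le2}|v_jf_k|\Big)\le C\,Gv\;G'f ,
\]
so lemma \ref{blocks} ii) applies. For the third,
$|v_jS_{j-3}f|\le C2^j|v_j|\,\|f\|_{\K^{-1}}$ by (\ref{sup}), and lemma
\ref{blocks} i) applies again. This proves (\ref{prod1}).

The norm estimate follows from $|S_jv|\le C\|v\|_\infty$. It extends to
$f\in\K^{-1}$ by lemma \ref{local}. The Leibniz rule
$\nabla(vw)=v\nabla w+w\nabla v$ holds for $v,w\in H^{1/2}_{loc}$ by density.
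Together with (\ref{mult}), it gives the algebra property.
\qed

\end{document}
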